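# Conformal foliations by curves and harmonic morphisms with purely electric Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantilie proved that a harmonic morphism with one-dimensional fibres from a real-analytic conformally flat manifold of dimension at least four is of Killing type or has integrable horizontal distribution. We show that in dimension at least five the dichotomy holds for smooth metrics as soon as the magnetic part of the Weyl tensor vanishes. Its conformal form holds for all conformal foliations by curves, with no harmonicity assumption. In dimension four the same curvature hypothesis allows exactly one more type of harmonic morphism, which we give explicitly.

## 1. Introduction

Everything is $C^\infty$, and $(M^{n+1},g)$ is a connected Riemannian manifold with $n\ge3$ and Weyl tensor $W$. For a foliation $\mathcal V$ by curves, put $\mathcal H=\mathcal V^\perp$ and let $U$ be a local unit vector field tangent to $\mathcal V$. The foliation is *conformal* if $(\mathcal L_Ug)|_{\mathcal H}$ is a multiple of $g|_{\mathcal H}$.

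Let $\varphi:(M^{n+1},g)\to(N^n,h)$ be a nonconstant harmonic morphism with dilation $\lambda$. We use two known facts.

* The critical set is empty if $n\ge4$ and discrete if $n=3$ (Baird [1]; see [2]). So the regular set $M_0$ is connected and dense. The fibres form a conformal foliation of $M_0$.
* For a horizontally conformal submersion, write locally $g=\lambda^{-2}\varphi^*h+\lambda^{2n-4}\theta^2$. The map is harmonic if and only if $\Omega=d\theta$ is basic (Bryant [3]; see [9, §1]).

Let $V$ be the vertical field with $\theta(V)=1$. The map is of *Killing type* if $V$ is Killing, or equivalently if $V(\lambda)=0$.

### Known results

Bryant [3] classified these harmonic morphisms when $M$ has constant curvature. Pantilie and Wood [10] treated Einstein manifolds of dimension at least five, and Pantilie [8] treated Einstein four-manifolds. Twistorial harmonic morphisms from self-dual four-manifolds are classified in [11]. The best result we know that restricts only the Weyl tensor is the following.

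**Theorem** (Pantilie [9, Theorem 3.1]). *If $(M,g)$ is real-analytic and conformally flat, then either $\varphi$ is of Killing type, or $\mathcal H$ is integrable and its leaves have constant curvature for $\lambda^{4-2n}g$.*

A related result in relativity is the Herglotz–Noether theorem: a rotating rigid flow in Minkowski space is a Killing flow. It was extended to conformally flat spaces by Wahlquist and Estabrook in dimension four, and by Hu in all dimensions at least four (see [6]). Hu also studies shear-free flows, and we claim no priority for the purely local form of Theorem A below in the special case $W=0$.

### New results

For $X,Y,Z\in\mathcal H$ put
$$B(X,Y,Z)=W(X,Y,U,Z),\qquad E(X,Y)=W(X,U,U,Y).$$
Following [5], we call $B$ the *magnetic part* of $W$, and call $W$ *purely electric* if $B=0$. This condition is conformally invariant. It involves only $n(n^2-4)/3$ of the $(n-2)(n+1)(n+2)(n+3)/12$ components of $W$.

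A two-form $\Omega$ is a *closed conformal Killing form* if $\nabla_X\Omega=X^\flat\wedge\gamma$ for some one-form $\gamma$ and all $X$.

**Theorem A.** *Let $\mathcal V$ be a conformal foliation by curves on $(M^{n+1},g)$. If $n\ge4$, then $B=0$ if and only if one of the following holds.*

*(a) $\mathcal H$ is integrable on all of $M$.*

*(b) Near every point, $g$ is conformal to $k+(dt+A)^2$ and $\mathcal V$ is spanned by the conformal Killing field $\partial_t$. Here $k$ is a metric and $A$ a one-form on the local leaf space, and $dA$ is a closed conformal Killing form for $k$.*

*If $n=3$ and $W=0$, then again (a) or (b) holds.*

**Theorem B.** *A nonconstant harmonic morphism $\varphi:(M^{n+1},g)\to(N^n,h)$, $n\ge3$, satisfies $B=0$ on $M_0$ if and only if one of the following holds.*

*(i) $\varphi$ is of Killing type, and $\Omega$ is a closed conformal Killing form for $\lambda^{2-2n}h$.*

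*(ii) $\mathcal H$ is integrable.*

*(iii) $n=3$ and, near each point of a dense open set, $\varphi$ is the projection $(y,r,s)\mapsto(y,r)$ on an open subset of $\Sigma\times\mathbb R\times(0,\infty)$, with*
$$h=F^2h_0,\qquad g=\frac{F}{\rho s}\big(h_0+(ds+s\beta)^2\big),\qquad h_0=k+(dr+3r\beta+\alpha)^2 .$$
*Here $(\Sigma,k)$ is a Riemannian surface, $\alpha$ and $\beta$ are one-forms on $\Sigma$ with $d\beta$ the area form, $F=F(y,r)>0$, and $\rho>0$ is constant.*

*All such data define a harmonic morphism with $B=0$ that is not of Killing type and has nonintegrable $\mathcal H$.*

**Corollary C.** *Let $\varphi$ be a nonconstant harmonic morphism as above, with $B=E=0$. Then either $\varphi$ is of Killing type, or $\mathcal H$ is integrable and its leaves are Einstein for $\lambda^{4-2n}g$. If $W=0$, then in the second case the leaves have constant curvature, and locally*
$$h=F(x)^2|dx|^2,\qquad \theta=dt,\qquad \lambda^{n-1}=F(x)\big(p_2(t)|x|^2+p_1(t)\cdot x+p_0(t)\big).$$

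Corollary C contains Pantilie's theorem without the analyticity assumption. Theorems A and B apply far beyond conformally flat manifolds. For example, $B=0$ for every metric $h+f(x,t)^2dt^2$, and for $k+(dt+A)^2$ whenever $k$ is Kähler with Kähler form $dA$. Type (iii) shows that the bound $n\ge4$ in Theorem A is sharp. Our hypothesis is independent of the Einstein condition in [8, 10].

The main new step is Lemma 4, which converts an integrability condition into the inviscid Burgers equation. The idea of evaluating curvature on isotropic planes comes from [9].

## 2. Structure equations

Let $\mathcal V$ be a conformal foliation by curves. Work on a connected open set on which it is given by a submersion with connected fibres onto a manifold $N$. The conformal class of $g|_{\mathcal H}$ descends to $N$. Choose a metric $h$ in that class and rescale $g$ to
$$\hat g=h+\eta^2,\qquad \ker\eta=\mathcal H .$$
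From now on $U$ is normalised by $\eta(U)=1$, and $W,B,E$ refer to $\hat g$.

We regard horizontal tensors as sections of pull-backs of tensor bundles of $N$, with the pull-back $\nabla$ of the Levi-Civita connection of $h$. Indices refer to an $h$-orthonormal frame, and repeated indices are summed. We write $\nabla_i$ for horizontal derivatives, $d^{\mathcal H}$ for the horizontal part of $d$, and $\dot T=\nabla_UT$. Along the fibre over $y$, a horizontal tensor is a curve of tensors on the fixed space $T_yN$, and the dot is its derivative with respect to arclength. Tensors are extended complex-multilinearly.

Define a horizontal one-form $a$ and a horizontal two-form $\omega$ by
$$d\eta=a\wedge\eta+\omega,$$
and put $b=\dot a$. The distribution $\mathcal H$ is integrable if and only if $\omega=0$. For basic $X,Y$ we have $[U,X]=a(X)U$ and $\eta([X,Y])=-\omega(X,Y)$. Hence
$$(\nabla_iT)^{\cdot}=\nabla_i\dot T+a_i\dot T,\qquad [\nabla_i,\nabla_j]T=R^h_{ij}\cdot T-\omega_{ij}\dot T. \tag{1}$$
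The identity $d^2\eta=0$ gives
$$d^{\mathcal H}\omega=a\wedge\omega,\qquad d^{\mathcal H}a=-\dot\omega,\qquad\text{so that}\quad da=-\dot\omega+\eta\wedge b. \tag{2}$$
Replacing $h$ by $e^{2\psi}h$, with $\psi$ basic, has the effect
$$(\eta,a,\omega)\mapsto(e^\psi\eta,\ a+d\psi,\ e^\psi\omega). \tag{3}$$

The Levi-Civita connection of $\hat g$ satisfies
$$\hat\nabla_XY=\nabla_XY-\tfrac12\omega(X,Y)U,\qquad \hat\nabla_XU=\tfrac12(\iota_X\omega)^\sharp,\qquad \hat\nabla_UU=-a^\sharp .$$
With the convention $R(X,Y,Z,T)=\langle R(X,Y)Z,T\rangle$, these formulas and (2) give O'Neill's equations [7]:
$$\begin{aligned}
\hat R(X,Y,U,Z)&=-\tfrac12Q(Z,X,Y),\\
\hat R(Y,U,U,Y)&=\tfrac14\langle\iota_Y\omega,\iota_Y\omega\rangle-(\nabla_Ya)(Y)-a(Y)^2,\\
\widehat{\mathrm{Ric}}(Y,Y)&=\mathrm{Ric}^h(Y,Y)-\tfrac34\langle\iota_Y\omega,\iota_Y\omega\rangle+\hat R(Y,U,U,Y),
\end{aligned}$$
where
$$Q_{ijk}=\nabla_i\omega_{jk}+a_i\omega_{jk}+a_j\omega_{ik}-a_k\omega_{ij}.$$
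The tensor $B$ is the trace-free part of $\hat R(\cdot,\cdot,U,\cdot)$ on $\mathcal H$. Therefore $B=0$ if and only if
$$\nabla_i\omega_{jk}=-a_i\omega_{jk}-a_j\omega_{ik}+a_k\omega_{ij}+\delta_{ij}\gamma_k-\delta_{ik}\gamma_j \tag{4}$$
for some horizontal one-form $\gamma$. Necessarily $(n-1)\gamma_k=Q_{iik}$. In particular, $\omega=0$ implies $B=0$, as is well known [5].

For a null vector $Y\in\mathcal H\otimes\mathbb C$ we have $E(Y,Y)=\hat R(Y,U,U,Y)-\widehat{\mathrm{Ric}}(Y,Y)/(n-1)$. Thus
$$(n-1)E(Y,Y)=\tfrac{n+1}4\langle\iota_Y\omega,\iota_Y\omega\rangle-\mathrm{Ric}^h(Y,Y)-(n-2)\big((\nabla_Ya)(Y)+a(Y)^2\big). \tag{5}$$
If $Y$ is null and $X\perp Y$, then (4) gives
$$(\nabla_Y\omega)(X,Y)=-2a(Y)\,\omega(X,Y). \tag{6}$$

**Lemma 1.** *Let $\omega\ne0$ be a two-form and $b$ a one-form on $\mathbb R^n$, $n\ge3$. If $b(Y)\omega(X,Y)=0$ for all null $Y\in\mathbb C^n$ and all $X\perp Y$, then $b=0$.*

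*Proof.* The form $\omega(\cdot,Y)$ vanishes on $Y^\perp$ exactly when $Y$ is an eigenvector of $\omega$. If $b\neq0$, the null cone is therefore covered by finitely many proper subspaces, namely $\ker b$ and the eigenspaces of $\omega$. This is impossible, since the cone is irreducible and spans $\mathbb C^n$. ∎

The next lemma replaces real-analyticity. It adapts the standard prolongation of the conformal Killing equation (see [12]).

**Lemma 2.** *Suppose that $B=0$ and that, near every point, $\dot\omega=\kappa\omega$ for a smooth function $\kappa$. Then either $\omega\equiv0$, or $\omega\neq0$ on a dense open subset of $M$.*

*Proof.* Write $T\sim0$ if $T$ is a homogeneous linear expression in $(\omega,\gamma)$ with smooth coefficients. We have $\nabla_i\omega\sim0$ by (4), and $\dot\omega\sim0$ by hypothesis. By (1), $(\nabla_i\omega)^\cdot\sim0$, and hence $\dot\gamma\sim0$.

Differentiating (4) and using (1) gives
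$$\delta_{jk}\nabla_i\gamma_l-\delta_{jl}\nabla_i\gamma_k-\delta_{ik}\nabla_j\gamma_l+\delta_{il}\nabla_j\gamma_k\sim0 .$$
Contracting $j$ with $k$ gives $(n-2)\nabla_i\gamma_l+\delta_{il}\nabla_j\gamma_j\sim0$. Its trace shows $\nabla_j\gamma_j\sim0$, so $\nabla_i\gamma_l\sim0$.

Thus $(\omega,\gamma)$ satisfies a homogeneous linear ODE along every curve in a chart. If $\omega$ vanishes on a nonempty open subset of a connected chart, then so does $\gamma$, and both vanish on the whole chart. Hence the interior of $\{\omega=0\}$ is open and closed in $M$. ∎

The main work is the following statement, proved in Sections 3 and 4.

**Proposition 3.** *Suppose that $n\ge4$ and $B=0$, or that $n=3$ and $B=E=0$. Then $\dot\omega=0$.*

## 3. Proof of Proposition 3 for $n\ge4$

Let $X,Y$ span an isotropic plane in the complexified horizontal space at a point. Contract all indices in (4), and in its horizontal derivative, with $X$ or $Y$. The terms containing $\delta$ vanish. So for $Z,Z'\in\{X,Y\}$,
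$$(\nabla_Z\omega)(X,Y)=-2a(Z)\,\omega(X,Y),$$
$$(\nabla^2_{Z',Z}\omega)(X,Y)=\big(4a(Z')a(Z)-2(\nabla_{Z'}a)(Z)\big)\,\omega(X,Y).$$
By (2), it follows that $(\nabla^2_{X,Y}\omega-\nabla^2_{Y,X}\omega)(X,Y)=2\dot\omega(X,Y)\,\omega(X,Y)$. Comparing with (1), we obtain
$$3\,\omega(X,Y)\,\dot\omega(X,Y)=\big(R^h(X,Y)\cdot\omega\big)(X,Y). \tag{7}$$

Fix a fibre, over $y\in N$. Identify two-forms and bivectors on $T_yN$ with $\mathfrak{so}(n)$, using the invariant inner product for which $\langle\omega,X\wedge Y\rangle=\omega(X,Y)$. Put
$$\mathcal O=\{X\wedge Y:\ X,Y\text{ span an isotropic two-plane}\}\subset\mathfrak{so}(n,\mathbb C).$$
Define the symmetric endomorphism $S$ of $\mathfrak{so}(n)$ by $S(X\wedge Y)=\frac13R^h(X,Y)$. It is constant along the fibre. Equation (7) becomes
$$\langle\omega,x\rangle\,\langle\dot\omega,x\rangle=\langle\omega,[x,Sx]\rangle\qquad\text{for all }x\in\mathcal O. \tag{8}$$
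It remains to prove the following lemma.

**Lemma 4.** *Let $n\ge4$ and let $S$ be a symmetric endomorphism of $\mathfrak{so}(n)$. Every smooth curve $\omega(t)$ in $\mathfrak{so}(n)$ satisfying (8) is constant.*

*Proof.* If $n\ge5$, put $\mathfrak g=\mathfrak{so}(n)$. If $n=4$, then $\mathcal O$ is the union of the punctured null cones in the two complexified ideals $\Lambda^2_\pm\cong\mathfrak{so}(3)$. On either cone, (8) involves only the corresponding component of $\omega$ and the corresponding diagonal block of $S$. We treat these components separately, taking $\mathfrak g=\mathfrak{so}(3)$ and $\mathcal O$ its punctured null cone.

In all cases $\mathcal O$ is a cone and a single orbit of the connected complex adjoint group, and it spans $\mathfrak g\otimes\mathbb C$. We need two facts.

**(F1)** *A product of two nonzero linear forms does not vanish identically on $\mathcal O$.*

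This holds because $\mathcal O$ is a connected complex manifold that spans.

**(F2)** *Let $\omega,v\in\mathfrak g$ with $\omega\neq0$. If $\langle v,x\rangle=0$ for every $x\in\mathcal O$ with $\langle\omega,x\rangle=0$, then $[\omega,v]=0$.*

For $\mathfrak{so}(3)$, the null vectors in $\omega^\perp$ span $\omega^\perp$, so $v$ is a multiple of $\omega$. For $n\ge5$, split $\mathbb R^n$ into orthogonal $\omega$-invariant planes $P_1,\dots,P_m$, $m\ge2$, together with a unit vector $e_0\in\ker\omega$ if $n$ is odd. Taking null vectors $X\in P_j\otimes\mathbb C$ and $Y\in P_k\otimes\mathbb C$ with $j\ne k$ gives $v(P_j,P_k)=0$. Next, taking $X=e_0+ie$ with $e\in P_j$ a unit vector gives $v(e_0,P_k)=0$. So $v$ is block diagonal and commutes with $\omega$.

*Step 1: if $\omega(t)\ne0$, then $\dot\omega(t)$ is orthogonal to $\ker\operatorname{ad}_{\omega(t)}$.*

Fix $t$ and $x\in\mathcal O$. The curve $x_\sigma=\exp(\sigma\operatorname{ad}_\omega)x$, $\sigma\in\mathbb R$, is bounded and lies in $\mathcal O$, and $\langle\omega,x_\sigma\rangle$ is constant. By (8),
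$$\tfrac12\tfrac{d}{d\sigma}\langle Sx_\sigma,x_\sigma\rangle=\langle\omega,[x_\sigma,Sx_\sigma]\rangle=\langle\omega,x\rangle\langle\dot\omega,x_\sigma\rangle .$$
Average over $\sigma\in[0,L]$ and let $L\to\infty$. This gives $\langle\omega,x\rangle\langle v_0,x\rangle=0$, where $v_0$ is the orthogonal projection of $\dot\omega$ onto $\ker\operatorname{ad}_\omega$. By (F1), $v_0=0$. In particular $\langle\omega,\dot\omega\rangle=0$.

*Step 2: reduction to a bounded analytic curve.*

Suppose $\omega$ is not constant. After translating $t$, we have $\omega(0)\ne0$ and $\dot\omega(0)\neq0$.

For $\omega\ne0$, consider the real-linear map $L_\omega:v\mapsto\langle\omega,\cdot\rangle\langle v,\cdot\rangle$ from $\mathfrak g$ to the finite-dimensional space of quadratic forms restricted to $\mathcal O$. It is injective by (F1). For any fixed real inner product on the target, its left inverse $(L_\omega^*L_\omega)^{-1}L_\omega^*$ is real-analytic in $\omega$. So (8) implies an autonomous real-analytic ODE for $\omega$ on $\mathfrak g\setminus\{0\}$.

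Replace $\omega$ by the maximal solution of this ODE with the same germ at $0$. It is real-analytic, so it still satisfies (8). By Step 1 its norm is constant. Hence it is bounded and defined on all of $\mathbb R$.

By Step 1, $[\omega(0),\dot\omega(0)]\ne0$. So by (F2) there is $x_0\in\mathcal O$ with
$$\langle\omega(0),x_0\rangle=0,\qquad\langle\dot\omega(0),x_0\rangle=1 .$$

*Step 3: the Burgers equation.*

For small real $s$, let $x(s)$ solve $x'=[x,Sx]$ with $x(0)=x_0$. This vector field is tangent to adjoint orbits, so $x(s)\in\mathcal O$. By (8), the function $u(s,t)=\langle\omega(t),x(s)\rangle$ satisfies
$$\partial_su=u\,\partial_tu .$$
Expand $u=\sum_{k\ge0}u_k(s)t^k$. All the $u_k$ lie in the finite-dimensional space spanned by the coordinates of $x(s)$, and
$$u_k'=\frac{k+1}2\sum_{i+j=k+1}u_iu_j. \tag{9}$$
Since $u_0'=u_0u_1$ and $u_0(0)=0$, we have $u_0=0$. Then $u_1'=u_1^2$ and $u_1(0)=1$, so $u_1=z:=1/(1-s)$.

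For $k\ge2$ write $u_k=z^{k+1}q_k(z)$. As $z'=z^2$, equation (9) becomes
$$\frac{dq_k}{dz}=\frac{k+1}2\sum_{\substack{i+j=k+1\\ i,j\ge2}}q_iq_j .$$
By induction every $q_k$ is a polynomial. Thus $u_k$ is a polynomial in $z$ divisible by $z^{k+1}$. Degrees are bounded in a finite-dimensional space of polynomials, so $u_k=0$ for all large $k$.

Let $K$ be the largest index with $u_K\ne0$. If $K\ge2$, then (9) with $k=2K-1>K$ reads $0=Ku_K^2$, which is false. Hence $K=1$. By analyticity, $\langle\omega(t),x_0\rangle=t$ for all $t\in\mathbb R$. This contradicts the boundedness of $\omega$. ∎

## 4. Proof of Proposition 3 for $n=3$

Choose a local orientation, identify vectors with one-forms, and write
$$\omega_{ij}=\epsilon_{ijk}w_k,\qquad v=\dot w,\qquad c=\tfrac12\operatorname{curl}w,\qquad\tau=c\cdot w .$$
Here curl and div use horizontal derivatives. By (2), $\operatorname{curl}a=-v$. We must show that $v=0$.

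We have $\frac12\epsilon_{ljk}Q_{ijk}=\nabla_iw_l+2a_iw_l-(a\cdot w)\delta_{il}$, and (4) says that this tensor is skew. So $B=0$ is equivalent to
$$\nabla_iw_j=-a_iw_j-a_jw_i+(a\cdot w)\delta_{ij}+\epsilon_{ijk}c_k. \tag{10}$$
Let $P=\mathrm{Ric}^h-\frac14\mathrm{scal}^h\,h$. By (5), $E=0$ gives
$$P_{ij}+\nabla_ia_j+a_ia_j+w_iw_j+\tfrac12\epsilon_{ijk}v_k=\mu\,\delta_{ij} \tag{11}$$
for some function $\mu$. In dimension three $P$ determines $R^h$, and for a horizontal one-form $T$ formula (1) reads
$$\epsilon_{kij}\nabla_i\nabla_jT_l=\epsilon_{kij}P_{il}T_j-\epsilon_{kil}(PT)_i-w_k\dot T_l. \tag{12}$$

*Step 1: the Cotton tensor.*

Let $Y$ be a null vector of $N$, and write $T_Y=T\cdot Y$ for a one-form $T$. For a horizontal two-tensor $K$ put $\mathcal C(K)=Y_kY_l\,\epsilon_{kij}\nabla_iK_{jl}$. Differentiating (10) along $U$ and using (1) gives
$$(\nabla_Yv)(Y)=-3a_Yv_Y-2b_Yw_Y.$$
By (10) and (11), the vectors with components $Y_l\nabla_iw_l$ and $Y_l\nabla_ia_l$ are, respectively,
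$$-w_Ya-a_Yw+(a\cdot w)Y+Y\times c,\qquad -PY-a_Ya-w_Yw+\mu Y-\tfrac12Y\times v .$$
Using these formulas and (12), we find
$$\begin{aligned}
\mathcal C(\nabla a)&=Y\cdot(PY\times a)-b_Yw_Y,\\
\mathcal C(a\otimes a)&=-\tfrac32a_Yv_Y-Y\cdot(PY\times a)-w_Y\,Y\cdot(w\times a),\\
\mathcal C(w\otimes w)&=3c_Yw_Y+w_Y\,Y\cdot(w\times a),\\
\mathcal C(\tfrac12\epsilon_{ijk}v_k)&=-\tfrac12(\nabla_Yv)(Y)=\tfrac32a_Yv_Y+b_Yw_Y .
\end{aligned}$$
Also $\mathcal C(\mu h)=0$. Applying $\mathcal C$ to (11) therefore gives
$$\mathcal C(P)=-3c_Yw_Y .$$
Since $P$ is basic, $c_Yw_Y$ is constant along the fibres.

*Step 2: $v=0$ where $\tau\ne0$.*

On this set $c$ and $w$ are nonzero. Along a fibre, $c_Yw_Y$ is a fixed function of $Y$, with finitely many zeros on the conic of null directions. The two null directions orthogonal to $w$ are among these zeros, so they are locally constant. Hence $v=\kappa w$ for a smooth function $\kappa$.

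It follows that $(\dot c_Y+\kappa c_Y)w_Y=0$ for all null $Y$. So $\dot c=-\kappa c$ and $\dot c\cdot w=-\kappa\tau$. On the other hand, (1) gives
$$2\dot c=\operatorname{curl}v+a\times v=2\kappa c+(\nabla\kappa+\kappa a)\times w,$$
so $\dot c\cdot w=\kappa\tau$. Thus $\kappa=0$.

*Step 3: $v=0$ on any open set where $\tau=0$ and $w\ne0$.*

The rescaling (3) leaves the one-form $w=*\omega$ unchanged. So it preserves the condition $v=0$, and also the condition $\tau=0$, which means $w\wedge d^{\mathcal H}w=0$. We may therefore assume that $a=0$ at the point under consideration.

Put $T=w$ in (12). The trace gives $\operatorname{div}c=-\frac12v\cdot w$. Now contract (12) with $w_k$ instead, and evaluate the left side using (10). At the chosen point $w_k\nabla_lc_k=\nabla_l\tau=0$, so we obtain
$$(v\cdot w)w+w\times\nabla(a\cdot w)+(\operatorname{div}c)\,w=-w\times Pw-|w|^2v .$$
By (11), at the same point,
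$$w\times\nabla(a\cdot w)=-w\times Pw-\tfrac12(v\cdot w)w+\tfrac12|w|^2v .$$
Substitution gives $\frac32|w|^2v=0$, so $v=0$.

Finally, $v=0$ on the interior of $\{w=0\}$. Thus $v$ vanishes on a dense set, and hence everywhere. ∎

## 5. Proofs of the main results

### Proof of Theorem A

Assume that $n\geq 4$ and $B=0$, or that $n=3$ and $W=0$. By Proposition 3, $\dot\omega=0$. Suppose (a) fails. By Lemma 2, $\omega\ne0$ on a dense set.

By (1), $(\nabla_i\omega)^\cdot=0$. Differentiating (6) along a fibre therefore gives $b(Y)\omega(X,Y)=0$ for $Y$ null and $X\perp Y$. By Lemma 1 and density, $b=0$ everywhere. Then $da=0$ by (2).

Near any point write $a=d\log f$. The function $f$ is basic because $a(U)=0$. The form $\theta=\eta/f$ satisfies $d\theta=\omega/f$, which is closed and horizontal, hence basic. So locally $\theta=dt+A$ with $A$ basic, and
$$f^{-2}\hat g=k+(dt+A)^2,\qquad k=f^{-2}h .$$
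For this representative of the conformal class, $a=0$ and $\omega=dA$. So (4) says exactly that $dA$ is a closed conformal Killing form (compare the Kaluza–Klein formulas in [4]). This proves (b).

Conversely, each of (a) and (b) implies (4), and hence $B=0$. ∎

### Proof of Theorem B

Work on the connected manifold $M_0$. Put $f=\lambda^{n-1}$ and $\rho=V(\log f)$. Then $\hat g=\lambda^2g=h+f^2\theta^2$, so
$$\eta=f\theta,\qquad U=V/f,\qquad a=d^{\mathcal H}\log f,\qquad\omega=f\Omega,\qquad\dot\omega=(\rho/f)\,\omega .$$
The map is of Killing type exactly when $\rho=0$. In that case, the end of the preceding proof shows that $B=0$ if and only if $\Omega$ is a closed conformal Killing form for $f^{-2}h=\lambda^{2-2n}h$. We also know that (ii) implies $B=0$.

Now assume that $B=0$ and that (ii) fails. By Lemma 2, $\Omega\ne0$ on a dense open set. If $n\ge4$, Proposition 3 gives $\rho=0$, so (i) holds.

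Let $n=3$. Equation (6) reads
$$(\nabla_Y\Omega)(X,Y)=-3a(Y)\Omega(X,Y).$$
Since $\Omega$ is basic, differentiation along the fibres and Lemma 1 give $b=0$. As $V$ commutes with basic fields, $d^{\mathcal H}\rho=fb=0$. Thus $d\rho=V(\rho)\theta$. The horizontal part of $d^2\rho=0$ is $V(\rho)\Omega=0$, so $d\rho=0$. The field $V$ is defined up to sign, so $\rho^2$ is a global constant on $M_0$. If it is zero, (i) holds.

Otherwise, choose the local sign of $V$ so that $\rho>0$. The form $\beta=-a$ is basic because $b=0$. Put $s=f/\rho$, which is a coordinate along the fibres. From $d\log f=a+\rho\theta$ we get
$$\eta=ds+s\beta,\qquad\omega=s\,d\beta,\qquad g=(\rho s)^{-1}(h+\eta^2).$$
Near a point where $\Omega\ne0$, write $h=F^2h_0$, with $F$ chosen so that $|d\beta|_{h_0}=1$. Replace $s$ by $s/F$ and $\beta$ by $\beta+d\log F$. Then
$$g=\frac F{\rho s}\big(h_0+(ds+s\beta)^2\big).$$

Apply Section 2 to $h_0+(ds+s\beta)^2$. Let $\zeta=*d\beta$, a unit one-form for $h_0$, and let $Z$ be its dual vector field. We have $a=-\beta$, $w=s\zeta$ and $d^{\mathcal H}s=-s\beta$. Equation (10), which is equivalent to $B=0$, becomes
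$$\mathcal L_Zh_0=3(\beta\otimes\zeta+\zeta\otimes\beta)-2\beta(Z)\,h_0. \tag{13}$$
Evaluating on $(Z,Z)$ gives $\beta(Z)=0$. Contracting with $Z$ then gives $\mathcal L_Z\zeta=3\beta$. Hence $k=h_0-\zeta^2$ satisfies $\mathcal L_Zk=0$.

Also $\iota_Zk=0$ and $\iota_Zd\beta=0$. So $k$ and $\beta$ descend to the local orbit surface $\Sigma$ of $Z$, where $d\beta$ is the area form. Choose a coordinate $r$ with $Z=\partial_r$. Integrating $\mathcal L_Z\zeta=3\beta$ gives $\zeta=dr+3r\beta+\alpha$, with $\alpha$ a one-form on $\Sigma$. This is (iii).

Conversely, take any data as in (iii). The projection is horizontally conformal, with
$$\lambda^2=\rho Fs,\qquad\theta=\rho^{-1}(ds/s+\beta).$$
The form $d\theta=d\beta/\rho$ is basic and nowhere zero. So the projection is a harmonic morphism with nonintegrable $\mathcal H$. It is not of Killing type, because $\lambda$ depends on $s$. Finally, (13) holds with $Z=\partial_r$ and $\zeta=dr+3r\beta+\alpha$, so $B=0$. If $\varphi$ has this form on a dense open set, then $B=0$ on $M_0$ by continuity. ∎

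### Proof of Corollary C

Keep the notation of the last proof. Proposition 3 gives $\rho\,\Omega=0$ for every $n\ge3$. By Lemma 2, either $\rho\equiv0$ and $\varphi$ is of Killing type, or $\Omega\equiv0$.

In the second case, locally $\theta=dt$ and $\hat g=h+f^2dt^2$. By (5), on each leaf the tensor
$$\mathrm{Ric}^h+(n-2)f^{-1}\nabla df$$
vanishes on null vectors, so it is a multiple of $h$. Its trace-free part is the trace-free Ricci tensor of $f^{-2}h=\lambda^{4-2n}g|_{\mathcal H}$. Hence this metric is Einstein.

Suppose moreover that $W=0$. The leaves are totally geodesic for $\hat g$, so the Gauss equation shows that their Weyl tensors vanish. An Einstein metric with zero Weyl tensor has constant curvature, also when $n=3$.

In particular $h$ is conformally flat on the image of $M_0$, so locally $h=F^2|dx|^2$. The metric $(f/F)^{-2}|dx|^2$ is Einstein for each $t$, so the Euclidean Hessian of $f/F$ in $x$ is a multiple of the identity. By symmetry of third derivatives, that multiple is independent of $x$. Therefore $f/F=p_2(t)|x|^2+p_1(t)\cdot x+p_0(t)$. ∎
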